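# The Turán number of the quadrilateral just below $q^2+q+1$

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Dybizbański, Dzido and Radziszowski [DDR] determined the Zarankiewicz numbers $z(q^2+q+1-h)$ for prime powers $q$ and $h\le3$. They delete a densest small configuration from a projective plane, and prove optimality by counting paths of length two between the vertices of largest degree. They remark that the non-bipartite number $\mathrm{ex}(n,C_4)$ seems harder, and do not treat it. We solve the corresponding problem for $\mathrm{ex}(n,C_4)$ for large $q$.

A projective plane of order $q$ with a polarity is a symmetric 0/1 matrix $A$ of order $q^2+q+1$ with $A^2=J+qI$. A point $v$ is *absolute* if $A_{vv}=1$. Discarding the loops gives a $C_4$-free *polarity graph of order $q$*. Call it *orthogonal* if there are exactly $q+1$ absolute points. It then has
$$E_q=\tfrac12q(q+1)^2$$
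edges. Such graphs exist for all prime powers $q$ (Erdős–Rényi–Sós; Brown).

### Previous results

These are the best results known to me. I quote them from memory and could not search the literature.

* Füredi [F] proved $\mathrm{ex}(q^2+q+1,C_4)=E_q$ for prime powers $q>13$.
* Firke, Kosek, Nash and Williford [FKNW] proved $\mathrm{ex}(q^2+q,C_4)=E_q-q$ for $q$ a power of 2. The odd case remained open, and I know no other infinite family of exact values.
* Ma and Yang [MY] proved $\mathrm{ex}(q^2+q+1-h,C_4)\le E_q-0.92hq$ for large $h\le0.01q$. They obtained $E_q-(1+o(1))hq$ for prime powers $q$ when $h\to\infty$ and $h=o(q)$.
* He, Ma and Yang [HMY] proved the case $h=0$, $q$ even, of Theorem 2 below.

McCuaig conjectured that every extremal $C_4$-free graph is a subgraph of a polarity graph (see [HMY]).

### New results

For a vertex set $U$ in a polarity graph, let $\omega(U)$ be the number of edges inside $U$ plus the number of absolute points in $U$.

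**Theorem 1.** Let $q$ be a sufficiently large prime power, $0\le h\le q^{1/10}$ and $n=q^2+q+1-h$.

(a) Every extremal $C_4$-free graph on $n$ vertices is an induced subgraph of an orthogonal polarity graph of order $q$. Consequently
$$\mathrm{ex}(n,C_4)=\tfrac12q(q+1)^2-hq+c_q(h),$$
where $c_q(h)$ is the maximum of $\omega(U)-h$ over $h$-sets $U$ in such graphs. Moreover $0\le c_q(h)\le \mathrm{ex}(h,C_4)$.

(b) For odd $q$ and $h=1,2,3,4,5,6$, we have $c_q(h)=0,0,1,1,2,3$ respectively.

(c) For even $q$ and $2\le h\le9$, we have $c_q(h)=h-2$.

This settles $n=q^2+q$ for large odd prime powers, gives thirteen further infinite families of exact values, and proves McCuaig's conjecture on intervals of unbounded length. It follows from a stability theorem with no arithmetic assumption on $q$.

**Theorem 2.** Fix $0<\varepsilon<1/2$. Let $q$ be a sufficiently large integer and $-1\le h\le q^{1/10}$. Every $C_4$-free graph with $q^2+q+1-h$ vertices and at least
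$$E_q-h(q+1)-(\tfrac12-\varepsilon)q$$
edges is a subgraph of a polarity graph of order $q$. In particular, no such graph exists for $h=-1$.

Erdős and Simonovits conjectured that $\mathrm{ex}(n,C_4)+1$ edges force $\Omega(\sqrt n)$ quadrilaterals. This was proved in sharp form in [HMY] for $n=q^2+q+1$ with $q$ a large power of 2.

**Corollary 3.** For all $n$ as in Theorem 1, every graph with $n$ vertices and $\mathrm{ex}(n,C_4)+1$ edges contains at least $(\frac12-o(1))\sqrt n$ quadrilaterals.

**Method.** The count of [DDR] (Lemma 4) comes within about $q/2$ edges of the truth. We use it to control the degrees of a minimal counterexample, and then reverse their deletion by putting back missing edges and vertices. Lemma 6(a) adapts Bruen's blocking-set argument. Step 4 of Section 5 adapts the Bruck–Bose clique method. Lemma 9 is an eigenvalue argument in the style of the friendship theorem.

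**Quoted facts.** Besides the existence of orthogonal polarity graphs, we use two published results.

* (Baer [B].) A polarity has $q+1+j\sqrt q$ absolute points for some integer $j\ge0$. If $j=0$, they form a line when $q$ is even, and no three are collinear when $q$ is odd.
* ([CFS].) For $n=1,\dots,10$, $\mathrm{ex}(n,C_4)=0,1,3,4,6,7,9,11,13,16$.

The equation $A^2=J+qI$ also shows that absolute points are pairwise non-adjacent and lie in no triangle, and that any two non-adjacent vertices have a common neighbour.

## 2. Notation and counting

Throughout, $\varepsilon$ is fixed, $q$ is large, and implied constants depend only on $\varepsilon$. In Sections 2–5, graphs have $n=q^2+q+1-h$ vertices with $-1\le h\le q^{1/8}$. This defines the parameter $h$ of a graph.

A *linear graph* is a graph, with loops allowed, in which $|N(u)\cap N(v)|\le1$ for $u\ne v$. A looped vertex belongs to its own neighbourhood, and $d(v)=|N(v)|$. Simple linear graphs are exactly the $C_4$-free graphs.

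Write $\phi(X)=\sum_{x\in X}\phi(x)$ for a function $\phi$, and $M(u,X)=\sum_{x\in X}M_{ux}$ for a matrix $M$. Put
$$f(v)=q+1-d(v),\qquad \sigma(v)=f(N(v)),\qquad \Phi(G)=f(V)-h(q+1).$$
For simple $G$,
$$e(G)=E_q-h(q+1)+\tfrac12\big(q+1-\Phi(G)\big),\qquad \Phi(G-w)=\Phi(G)-2f(w).\tag{1}$$

**Lemma 4.** Let $G$ be simple and $C_4$-free.

(a) If $h\ge1$, then $\Phi(G)\ge-h^2$.

(b) At most $(0.6q)^2$ vertices have degree at least $q+2$.

*Proof.* Suppose $m$ vertices have average degree $D>\sqrt n$. Counting paths of length two between them and using convexity gives $(mD)^2/n-mD\le m(m-1)$. Thus
$$m\le \frac{n(D-1)}{D^2-n},$$
and the right side decreases in $D$. Taking $D=q+2$ gives $m\le(\frac13+o(1))q^2$, which proves (b).

For (a), order the vertices by decreasing degree. Let $m\ge0$ be maximal such that the first $m$ degrees sum to at least $m(q+1)$. Then $m\le qn/(q+h)<n$. The first $m+1$ values of $f$ sum to at least 1, and every later value is at least 1. Hence
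$$f(V)\ge n-m\ge \frac{hn}{q+h}\ge h(q+1-h).\qquad\square$$

**Lemma 5.** The following hold in a linear graph.

(a) If $0\le\phi\le K$, then $\sum_x\big((\phi(N(x))-K)^+\big)^2\le\phi(V)^2$.

(b) If $\gamma>0$ and $\gamma^2\ge2|B|$, at most $2|B|/\gamma$ vertices have at least $\gamma$ neighbours in $B$.

*Proof.* (a) The term for $x$ is at most the sum of $\phi(y)\phi(y')$ over ordered pairs of distinct $y,y'\in N(x)$. Each pair occurs for at most one $x$.

(b) Otherwise take $j=\lfloor2|B|/\gamma\rfloor+1$ such vertices. Their neighbourhoods cover at least $j\gamma-\binom j2\ge j\gamma/2>|B|$ vertices of $B$. $\square$

For a linear graph with adjacency matrix $A$, put
$$M=J+qI-A^2.$$
Then $M_{vv}=f(v)$. For $u\neq v$, the entry $M_{uv}$ is 1 if $u,v$ have no common neighbour, and 0 otherwise. Computing row sums, and using the symmetry of $MA-JA$, gives
$$m(v):=M(v,V)=(q+1)f(v)+\sigma(v)-h,\tag{2}$$
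$$M(u,N(v))+f(v)=M(v,N(u))+f(u).\tag{3}$$
Directly from the definition,
$$M(u,N(v))=f(u)\quad\text{if }u\in N(v).\tag{4}$$

When all degrees are at most $q+1$, the matrix $M$ is entrywise nonnegative. In that case write
$$S=\{v:f(v)>0\},\quad R=V\setminus S,\quad B_y=\{x:M_{xy}>0\},\quad g(x)=q+1-|N(x)\cap R|.$$

**Lemma 6.** Consider a linear graph with maximum degree at most $q+1$.

(a) If $M_{xy}=0$, then $(M^2)_{xy}$ and all the numbers $M(y,N(u))$ with $u\in N(x)$ are at most $\sigma(y)+1+f(y)(g(x)+1)$.

(b) For every $y$,
$$|B_y\cap R|\,|N(y)\cap R|\le\big(f(V)+qf(y)+q+1\big)\max_uM(y,N(u)).$$

*Proof.* (a) The $(y,x)$ entry of $MA^2=M(J+qI-M)$ gives
$$(M^2)_{xy}+\sum_{v\in N(x)}M(y,N(v))=m(y).$$
All terms are nonnegative. By (3), each term with $v\in R$ is at least $f(y)$. At least $q-g(x)$ such terms differ from the one being estimated. Now use (2) and $h\ge-1$.

(b) For $z\in B_y\cap R$ and $v\in N(y)\cap R$, (3) gives $M(v,N(z))=M(z,N(v))\ge M_{zy}\ge1$. Summing over $z$ and $v$, the left side of (b) is at most
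$$\sum_{v\in N(y)\cap R}\sum_uM_{vu}|N(u)\cap B_y|\le\max_uM(y,N(u))\sum_{v\in N(y)\cap R}m(v).$$
Finally, $m(v)\le\sigma(v)+1$ on $R$, and linearity gives $\sum_{v\in N(y)}\sigma(v)\le f(V)+qf(y)$. $\square$

## 3. Rigidity of polarity graphs

Call a simple graph *embeddable* if it is a subgraph of a polarity graph of order $q$.

Let $\Pi$ be a polarity graph with $a$ absolute points. Let $G'$ be a spanning subgraph of $\Pi-U$ that misses $\nu$ edges of $\Pi-U$. Counting edges and using Baer's theorem gives
$$\Phi(G')=a-2\omega(U)+2\nu\ \ge\ q+1-|U|(|U|+1)+2\nu.\tag{5}$$

**Lemma 7.**

(a) In this setting, distinct $x,y\notin U$ that are non-adjacent in $\Pi$ are joined in $G'$ by at least $q-2-2|U|-\nu$ paths of length three.

(b) If a simple $C_4$-free graph $G$ has an embeddable spanning subgraph $G'$ with $\Phi(G')\le(2-\varepsilon)q$, then $G$ is embeddable.

(c) Let $G$ be simple and $C_4$-free with $\Phi(G)\le(2-\varepsilon)q$. If $f(w)\ge0$ and $G-w$ is embeddable, then $G$ is embeddable.

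*Proof.* (a) With the loops of $\Pi$ restored, adjacency defines a bijection $N(x)\to N(y)$. This gives $q+1$ walks $x,u,v,y$. At most three have $u=x$, $u=v$ or $v=y$. The others are edge-disjoint paths, and each vertex other than $x,y$ lies on at most two of them.

(b) By (5), $\nu\le q/2$. By (a), an edge of $G$ outside $\Pi$ would lie in a quadrilateral.

(c) Embed $G-w$ as a spanning subgraph of $\Pi-U$, where $|U|=h+1$. Let $X=N_G(w)$, so $|X|=q+1-f(w)$. By (1) and (5),
$$2\nu\le|X|-\varepsilon q/2.$$
In particular $X\neq\emptyset$. Put $r_v=(|N_\Pi(v)\cap X|-1)^+$. A vertex $v\notin U$ has at most one $G$-neighbour in $X$, so $\sum_{v\notin U}r_v\le2\nu$.

Let $p\in X$. Since $\Pi$ has diameter two, $|X|-1\le r_p+1+\sum_{v\in N_\Pi(p)}r_v$. Hence
$$\sum_{v\in N_\Pi(p)\cap U}r_v\ge\varepsilon q/3.$$
So every $p\in X$ has a $\Pi$-neighbour $v\in U$ with $r_v\ge q^{0.8}$.

Suppose distinct $v,v'\in U$ have $r_v,r_{v'}\ge q^{0.8}$. Consider pairs $x,x'\in X$ with $x\in N_\Pi(v)\setminus N_\Pi(v')$ and $x'\in N_\Pi(v')\setminus N_\Pi(v)$. Each $x$ is adjacent to at most one $x'$, so $\Omega(q^{1.6})$ of these pairs are non-adjacent. Each such pair has a common neighbour $c\ne v,v'$. This vertex determines the pair and has $r_c\ge1$. But at most $2\nu+|U|=O(q)$ vertices have $r_c\ge1$, a contradiction.

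Hence $X\subseteq N_\Pi(v)$ for a single $v\in U$, and we map $w$ to $v$. $\square$

## 4. Almost regular graphs

**Lemma 8.** Let a linear graph have maximum degree at most $q+1$, with $|S|\le q^{0.95}$ and $\max f\le q^{0.95}$. If $h=-1$, assume also $f(V)\le(1-\varepsilon)q$. Then $h\in\{0,-1\}$, and the graph is a spanning subgraph of a $(q+1)$-regular linear graph.

*Proof.* Let $R_0$ be the set of vertices of $R$ with no neighbour in $S$, so $|R_0|=(1-o(1))q^2$. Call $z\in R$ a *private neighbour* of $u\in S$ if $N(z)\cap S=\{u\}$. By linearity, each vertex of $R$ has $q-o(q)$ neighbours in $R_0$, and each vertex of $S$ has $q-o(q)$ private neighbours.

For $v\in R_0$, (2) gives $|B_v|=-h$. Hence $\rho:=-h\in\{0,1\}$. If $\rho=1$, write $B_v=\{v'\}$ for $v\in R_0$. By (3),
$$M(w,N(v))=|B_v\cap N(w)|\qquad(v,w\in R).\tag{6}$$

**(i) Every $z\in R$ has $|B_z\cap R|\le\rho$.**

Let $w\in B_z\cap R$. For each $v\in N(z)\cap R_0$, (6) shows that $B_v$ meets $N(w)$. So $\rho=1$ and $v'\in N(w)$. If there were two such $w$, all these $v'$ would equal their unique common neighbour $u$. Then $M(u,N(z))\ge q-o(q)$, and (3) gives $m(z)\ge q-o(q)$. This contradicts $m(z)=\sigma(z)+1\le(1-\varepsilon)q+1$, proving (i).

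Thus $M$ restricted to $R$ describes a partial matching, which is empty if $\rho=0$. Define three indicator functions on $R$:

* $\ell_y$ indicates $N(y)\cap R$;
* $b_u$ indicates $B_u\cap R$;
* $p_v$ indicates the set of matching partners of the vertices of $N(v)\cap R$.

If $z$ is a private neighbour of $u$, then (6) and (2) give
$$b_u+p_z=\sum_{y\in B_z}\ell_y,\qquad |B_z|=f(u)+\rho.\tag{7}$$

**(ii) For each $u\in S$ there is a set $N^+(u)$ of size $f(u)$ such that $c_u:=b_u-\sum_{y\in N^+(u)}\ell_y$ is nonnegative and has sum at most 1.**

If $\rho=0$, take $N^+(u)=B_z$ in (7). Now let $\rho=1$, and take two private neighbours $z_1,z_2$ of $u$. The functions $p_{z_1},p_{z_2}$ have disjoint supports, each of size at most $q$.

Suppose $B_{z_1}\setminus B_{z_2}$ contains two vertices. Their neighbourhoods contain $2q-o(q)$ vertices of $R$ outside $\bigcup_{y\in B_{z_2}}N(y)$. By (7), all of these lie in the support of $p_{z_1}$, which is impossible.

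Suppose $B_{z_1}=B_{z_2}$. Then $p_{z_1}=p_{z_2}=0$. For $v\in R_0$, (6) says $p_v=\ell_{v'}$. The supports of $p_v$ for two different $v$ share at most one vertex, so $v\mapsto v'$ is injective. Choose $v\in R_0$ with $v'\notin N(u)\cup B_{z_1}$. By (3), $M(u,N(v))=f(u)$. But $N(v)\subseteq R$ meets $N(y)$ for every $y\in B_{z_1}$, so (7) gives $M(u,N(v))\ge f(u)+1$, a contradiction.

Therefore $N^+(u):=B_{z_1}\cap B_{z_2}$ has size $f(u)$, and $B_{z_i}=N^+(u)\cup\{y_i\}$ with $y_1\ne y_2$. By (7),
$$c_u=\ell_{y_1}-p_{z_1}=\ell_{y_2}-p_{z_2}.$$
Hence $0\le c_u\le\min(\ell_{y_1},\ell_{y_2})$, proving (ii).

**(iii) Adding the missing edges.**

By (ii), for $u\in S$ the number $M(u,N(y))$ is at least $q-o(q)$ if $y\in N^+(u)$, and is $o(q)$ otherwise. Let $y\in N^+(u)$. By (4), $y\notin N(u)$. By (3), $M(y,N(u))\ge q-o(q)$. Vertices of $R$ have $m\le|S|+1$ by (i), so $y\in S$, and then $u\in N^+(y)$.

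Adding all pairs $uy$ with $y\in N^+(u)$ therefore gives a symmetric 0/1 matrix $\hat A$ with row sums $q+1$. It differs from $A$ only on $S\times S$. The matrix $\hat M=J+qI-\hat A^2$ commutes with $\hat A$. Its rows indexed by $R$ are nonnegative, because it agrees with $M$ on $R\times R$, and $\hat M_{wu}=c_u(w)$ for $w\in R$, $u\in S$.

Given $u,y\in S$, choose a private neighbour $z$ of $u$ such that $N(z)$ avoids the support of $c_y$. Then
$$\hat M_{uy}=(\hat A\hat M)_{zy}=(\hat M\hat A)_{zy}\ge0.$$
So all entries of $\hat M$ are nonnegative, and the new graph is linear. $\square$

**Lemma 9.** No $(q+1)$-regular linear graph on $q^2+q+2$ vertices has at most $(1-\varepsilon)q$ loops.

*Proof.* In such a graph, (2) shows that $M$ is the matrix of a fixed-point-free involution $v\mapsto v'$. It commutes with $A$, so the number $a=\operatorname{tr}A$ of loops is even. Let $b=\operatorname{tr}AM$, the number of $v$ adjacent to $v'$.

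On the $(-1)$-eigenspace of $M$ we have $A^2=(q+1)I$. On the part of the $1$-eigenspace orthogonal to the all-one vector we have $A^2=(q-1)I$. Taking traces,
$$\frac{a-b}2=\alpha\sqrt{q+1},\qquad \frac{a+b}2=q+1+\beta\sqrt{q-1}$$
for integers $\alpha,\beta$. Since $q-1$ and $q+1$ are not both squares, either $b=a$ or $a+b=2q+2$. In particular $b\le2q+2$.

Let $v$ have no loop. Sending a vertex to its common neighbour with $v$ is an involution of $N(v)\setminus\{v'\}$, whose fixed points are the looped vertices there. If $v'\in N(v)$, then $v'$ has no loop. Thus
$$q+1\equiv A_{vv'}+\#\{\text{looped neighbours of }v\}\pmod 2.\tag{8}$$

If $q$ is even, (8) gives $b\ge n-a(q+1)>2q+2$, a contradiction.

Let $q$ be odd. Each looped vertex has at least $q+1-a$ unlooped neighbours with no other looped neighbour. So (8) gives $b\ge a(q+1-a)$. As $a\le(1-\varepsilon)q$, this forces $a\in\{0,2\}$.

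If $a=0$, then $b=0$ by (8). So $q-1$ divides $(q+1)^2$, and hence divides 4. If $a=2$, then $b>a$, so $b=2q$. Then $q+1$ divides $(q-1)^2$, and hence divides 4. Both are impossible for large $q$. $\square$

## 5. Proof of Theorem 2

Set
$$\tau=q^{1/10},\quad \delta=\min\{\varepsilon/2,\,1/100\},\quad H=\lceil e^{3/\delta}\tau\rceil,\quad \Psi(G)=\Phi(G)+\delta q\ln(1+h/\tau).$$
Suppose the theorem fails. By (1), a counterexample has $\Psi\le(2-\frac32\varepsilon)q+1$. Choose $G$ minimising $\Psi$ among all non-embeddable simple $C_4$-free graphs with $-1\le h\le H$. Then
$$\Phi(G)\le(2-\tfrac32\varepsilon+o(1))q.$$
Also $h<H$, since otherwise Lemma 4(a) gives $\Psi(G)\ge3q-H^2$. Put
$$k=\tau+h=\Theta(q^{0.1}),\qquad K=\delta q/k=\Theta(q^{0.9}),\qquad F=q^{0.21},\qquad\gamma=q^{0.68}.$$
Any graph with this $h$ and with $\Phi\le2q$ satisfies $f(V)\le kq$.

### Step 1. Controlling the degrees

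If $f(w)\ge0$, then $G-w$ is non-embeddable by Lemma 7(c). Minimality and (1) give $2f(w)\le\delta q\ln(1+1/k)\le K$. Hence $f\le K/2$ everywhere.

Write $f=f^+-f^-$ and $\xi=f^-(V)$. The off-diagonal entries of $M$ are nonnegative, so (2) gives $qf(w)+\sigma(w)-h\ge0$. Thus, whenever $f(w)<0$,
$$f^+(N(w))-K\ge qf^-(w)-1-K\ge0.9q\,f^-(w).$$
Lemma 5(a) yields $0.9q\|f^-\|_2\le f^+(V)\le kq+\xi$. Lemma 4(b) and Cauchy–Schwarz yield $\xi\le0.6q\|f^-\|_2$. Therefore
$$\xi\le\|f^-\|_2^2\le12k^2.$$
Delete at most $12k^2$ edges to obtain a graph $G'$ of maximum degree at most $q+1$.

### Step 2. Cleaning and saturating

With $f,N,S$ computed in $G'$, define
$$Z=\{x:f(x)>\gamma\text{ or }|N(x)\cap S|>\gamma\},\qquad Y=Z\cup\{x:f(x)>F\}.$$
Since $|S|\le f(V)\le kq$, Lemma 5(b) gives $|Z|=O(q^{0.42})$, and then $|Y|=O(q^{0.89})$.

Call an edge or loop *forbidden* if it has one end in $Z$ and the other in $Y$. By linearity, $G'$ has at most $|Y|+\binom{|Z|}2=O(q^{0.89})$ forbidden edges. Delete them to obtain $G_1$. Then
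$$\Phi(G_1)\le\Phi(G)+O(q^{0.89})\le(2-\varepsilon)q.\tag{9}$$
By Lemma 7(b), $G_1$ is non-embeddable.

Consider the linear supergraphs of $G_1$ on the same vertex set with maximum degree at most $q+1$ and no forbidden edge or loop. Choose one, $G_2$, with as many non-loop edges as possible and, subject to that, as many loops as possible.

**From now on $N,f,\sigma,M,m,S,R,B_y,g$ refer to $G_2$.** We have
$$0\le f\le K,\qquad f(V)\le kq,\qquad f\le F\text{ outside }Y,\qquad g\le3\gamma\text{ outside }Z.$$
For the last bound, a vertex outside $Z$ has at least $q+1-2\gamma-|Z|$ neighbours in $G'$ that have degree $q+1$ and lie outside $Z$. These neighbours lose no edge.

Let $X=\{v:\sigma(v)>2K\}$. By Lemma 5(a), $|X|=O(q^{0.4})$. Let $Y'$ be the set of $y$ such that $|N(y)\cap B_u|\ge q/2$ for some $u\in X$ with $f(u)\le F$. For such $u$, (2) gives $|B_u|=O(qF)$. So $|Y'|=O(|X|F)=O(q^{0.61})$ by Lemma 5(b). Put
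$$T=S\setminus(X\cup Y\cup Y'),\qquad \lambda(y)=\sigma(y)+5\gamma f(y).$$
Then $|S\setminus T|=O(q^{0.89})$, and $\lambda\le3K$ on $T$.

### Step 3. For all $y\in T$ and all $u$, we have $M(y,N(u))\le\lambda(y)$

Suppose not. By (4), $u\notin N(y)$. By Lemma 6(a), $N(u)\setminus Z\subseteq B_y$. Hence $M(y,N(u))\ge q-o(q)$, and (3) gives
$$|N(y)\cap B_u|\ge M(u,N(y))-f(u)\ge q/2.\tag{10}$$
Since $y\notin Y'$, it follows that
$$f(u)\le F\ \Longrightarrow\ \sigma(u)\le2K.\tag{11}$$
In particular $f(u)>0$, for otherwise $m(u)\le2K+1$, contrary to (10).

Suppose there is a walk $u,x,x',y$. As $u\notin N(y)$, we have $x\ne y$ and $x'\ne u$. So $M_{xy}=M_{x'u}=0$, and in particular $x\in Z$. There are no forbidden edges or loops, so $u,x'\notin Y$. Apply Lemma 6(a) to the pair $x',u$ and the vertex $y\in N(x')$. With (11), it gives
$$M(u,N(y))\le2K+1+F(3\gamma+1)<q/2,$$
contrary to (10). So no such walk exists.

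Now delete the loop at $y$, if there is one, and add $uy$. (If $u=y$, there was no loop at $y$, and we add one.) An all-one $2\times2$ submatrix with exactly one new entry would give a walk of the kind just excluded. One with two new entries would require $u\ne y$ and a loop at $y$. So the new graph is linear. Its degrees are at most $q+1$, and $uy$ is not forbidden because $y\notin Y$. This contradicts the choice of $G_2$.

### Step 4. The set $T$ is empty

Suppose $T\ne\emptyset$. Let $\Gamma$ be the simple graph on $T$ in which distinct $x,y$ are adjacent when $M_{xy}=1$.

For $y\in T$, Step 3 and Lemma 6(b) give $|B_y\cap R|\le2\lambda(y)(k+f(y))$. By (2), $|B_y\setminus\{y\}|\ge qf(y)-h$. Since $f(y)\ge1$ and $k\lambda(y)\le3\delta q$, we obtain
$$\deg_\Gamma(y)\ge q-3k\lambda(y)-O(q^{0.89})\ge0.9q.\tag{12}$$
Lemma 6(a) also gives:
$$\text{distinct non-adjacent }x,y\text{ in }\Gamma\text{ have at most }\lambda(y)\le3K\text{ common neighbours in }\Gamma.\tag{13}$$

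The neighbourhoods of an independent set of size $j=\lceil2k\rceil$ would cover at least $0.9qj-3K\binom j2>kq\ge|T|$ vertices. So a maximum independent set $I$ has size less than $2k$.

Fix $y\in I$. The vertices adjacent to $y$ and to no other member of $I$ form a clique, since two non-adjacent ones could replace $y$ in $I$. This clique has size at least $0.9q-6kK\ge0.8q$. Extend it to a maximal clique $C$ of $\Gamma$.

We next improve the bound on $|C|$. The sets $N(y)$, $y\in C$, are disjoint, so $\sum_{y\in C}(f(y)+\sigma(y))\le2kq$. Hence
$$C^*=\{y\in C:f(y)+\sigma(y)\le10k\}$$
has at least $0.6q$ elements. On $C^*$ we have $\lambda=O(q^{0.78})$, so $\deg_\Gamma\ge q-O(q^{0.89})$ there by (12).

Each $x\in T\setminus C$ has a non-neighbour in $C$, so by (13) it has at most $3K$ neighbours in $C$. It therefore has a non-neighbour in $C^*$. By (13) again, it has only $O(q^{0.78})$ neighbours in $C$. Since $|T|\le kq$, some $y\in C^*$ has only $O(q^{0.88})$ neighbours outside $C$. Consequently
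$$|C|\ge q-O(q^{0.89}).$$

If $h=-1$, this contradicts $|C|\le f(V)\le(1-\varepsilon)q$, which follows from (9).

If $h\ge0$, add to $G_1$ a new vertex with neighbourhood $C$. No two vertices of $C$ have a common neighbour in $G_1$, so the resulting simple graph $G^+$ is $C_4$-free. It contains $G_1$, so it is non-embeddable. Its parameter is $h-1\ge-1$. By (1) and (9),
$$\Psi(G^+)-\Psi(G)\le O(q^{0.89})-\delta q\ln\frac{k}{k-1}\le O(q^{0.89})-K<0.$$
This contradicts minimality. Hence $T=\emptyset$.

### Step 5. Conclusion

Now $|S|=O(q^{0.89})$ and $\max f=O(q^{0.9})$. If $h=-1$, then $f(V)\le(1-\varepsilon)q$ by (9). By Lemma 8, $h\in\{0,-1\}$ and $G_2$ is a spanning subgraph of a $(q+1)$-regular linear graph $\hat G$.

If $h=0$, then (2) shows that the adjacency matrix of $\hat G$ satisfies $\hat A^2=J+qI$. So $G_1$ is embeddable, a contradiction.

If $h=-1$, every looped vertex of $\hat G$ has degree at most $q$ in $G_1$. By (9) there are at most $(1-\varepsilon)q$ such vertices, contradicting Lemma 9. This proves Theorem 2. $\blacksquare$

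## 6. Proofs of Theorem 1 and Corollary 3

**Theorem 1(a).** Deleting $h$ absolute points from an orthogonal polarity graph leaves $E_q-hq$ edges. By Theorem 2 and edge-maximality, every extremal graph is therefore $\Pi-U$ for some polarity graph $\Pi$ and $h$-set $U$. If $\Pi$ has $q+1+j\sqrt q$ absolute points, then
$$e(\Pi-U)=E_q-h(q+1)+\omega(U)-j\sqrt q/2.$$
Since $\omega(U)\le\mathrm{ex}(h,C_4)+h<\sqrt q/2$, extremality forces $j=0$. Part (a) follows.

**Theorem 1(b).** We must show $\max\omega(U)=1,2,4,5,7,9$ for $h=1,\dots,6$. By Baer's theorem, each vertex has at most two absolute neighbours. So three absolute points and their three pairwise common neighbours form a hexagon with $\omega\ge9$. Its subpaths on $h\le5$ vertices starting at an absolute point give the other lower bounds.

For the upper bounds, let $U$ have $a$ absolute and $j=h-a$ other vertices. An absolute vertex with $t$ neighbours in $U$ determines $\binom t2\ge t-1$ non-adjacent pairs among the $j$ other vertices. No pair occurs twice, so $e(U)\le a+\binom j2$. Also, at most $2j$ edges in $U$ meet absolute points. Hence
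$$\omega(U)\le\min\Big\{2a+\tbinom j2,\ \ a+2j+\tbinom j2,\ \ a+\mathrm{ex}(h,C_4)\Big\}.$$
The values of this minimum give the required bounds:

| $h$ | values for $a=0,1,\dots,h$ |
|---|---|
| 1 | 0, 1 |
| 2 | 1, 2, 2 |
| 3 | 3, 3, 4, 3 |
| 4 | 4, 5, 5, 5, 4 |
| 5 | 6, 7, 7, 7, 6, 5 |
| 6 | 7, 8, 9, 9, 9, 7, 6 |

**Theorem 1(c).** We must show $\max\omega(U)=2h-2$. By Baer's theorem, there is a non-absolute vertex $p$ whose neighbours are exactly the absolute points. Every other vertex has at most one absolute neighbour. Taking $p$ and $h-1$ absolute points gives $\omega=2h-2$.

For $h=2$, the upper bound holds because absolute points are non-adjacent. Let $3\le h\le9$. If $p\notin U$, then
$$\omega(U)=e(U\cup\{p\})\le\mathrm{ex}(h+1,C_4)\le2h-2.$$
Otherwise let $U$ consist of $p$, $a$ absolute points and $j=h-1-a$ further vertices. If $j\le4$, the further vertices span at most $j$ edges, so $\omega(U)\le2a+2j=2h-2$. If $j\ge5$, then $a\le h-6$, so $\omega(U)\le\mathrm{ex}(h,C_4)+h-6\le2h-2$. $\blacksquare$

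**Corollary 3.** Suppose $G$ has $\mathrm{ex}(n,C_4)+1$ edges and at most $(\frac12-\varepsilon)q$ quadrilaterals. Delete an edge from each quadrilateral. By Theorem 2, the remaining graph is a spanning subgraph of some $\Pi-U$. Since $e(\Pi-U)\le\mathrm{ex}(n,C_4)$, it misses at most $(\frac12-\varepsilon)q$ edges of $\Pi-U$, and some edge of $G$ lies outside $\Pi$. By Lemma 7(a), that edge lies in at least $(\frac12+\varepsilon)q-2-2h>q/2$ quadrilaterals of $G$, a contradiction. $\blacksquare$

**What remains open.** The results require large $q$. For $h$ beyond the values in (b) and (c), Theorem 1 reduces the problem to maximising $\omega$ over $h$-sets, but I do not give a closed form for $c_q(h)$.
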